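\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,xcolor}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{\color{purple}#1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\hatG}{\widehat{G}}
\newcommand{\hatF}{\widehat{F}}
\newcommand{\inedge}{\mathrm{in}}
\newcommand{\outedge}{\mathrm{out}}
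\newcommand{\conv}{\mathrm{conv}}
\newcommand{\SatCliques}{\mathrm{SatCliques}}

\title[Queues on framed graphs]{Queues on Framed Graphs: A Short Proof of the Permutation Flow Triangulation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez D'Le\'on, Hanusa, and Yip proved that the cliques of a framed augmented graph index a unimodular triangulation of the flow polytope $\calF_G(\ba)$, for any integer netflow vector $\ba$ that is nonnegative away from the sink. We give a short proof from the definitions. Send $N$ numbered travelers into the graph along each inflow half-edge, and let them queue at the vertices. The local and global coherence conditions for a clique then become a single rule, which leaves exactly one way to route any integer flow. The theorem follows by clearing denominators. The proof does not use the theorem of Danilov, Karzanov, and Koshevoy, a description of the maximal cliques, or a determinant.

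As an application we show that these triangulations are regular.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the \defn{permutation flow triangulation} of a flow polytope, constructed in \cite{GHY}. Its simplices are specified by a pairwise condition on lattice points. We prove that they form a unimodular triangulation by looking only at integer flows, and by performing only one operation on them: cutting a queue into consecutive blocks.

\subsection{Triangulations of flow polytopes}

The flow polytope $\calF_G(\ba)$ consists of the nonnegative flows with netflow $\ba$ on an acyclic directed graph $G$. When only the last entry of $\ba$ is negative, its volume is given by the generalized Lidskii formula of Baldoni and Vergne \cite{BV}, which M\'esz\'aros and Morales \cite{MM} reproved by subdividing the polytope.

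For $\ba=\be_0-\be_n$, Danilov, Karzanov, and Koshevoy \cite{DKK} showed that ordering the incoming and the outgoing edges at each vertex determines a regular unimodular triangulation. M\'esz\'aros, Morales, and Striker \cite{MMS} identified these triangulations with framed versions of a construction of Postnikov and Stanley. Gonz\'alez D'Le\'on, Hanusa, and Yip \cite{GHY} extended them to netflows with one negative entry. Berggren treated strongly planar graphs with more general netflows in \cite{Ber25}, and arbitrary integer netflows in \cite{Ber26}.

\subsection{The permutation flow triangulation}

Let $G$ have vertex set $\{0,\dots,n\}$ and unique sink $n$, and let $\ba$ be an integer netflow with $a_v\ge0$ for $v<n$. A framed augmented graph $(\hatG,\hatF)$ has $a_v$ inflow half-edges at each $v<n$. A route matching selects one route from each of these half-edges, with no conflicts among the selected routes. A clique $\calC$ is a set of pairwise coherent route matchings, and $\triangle_\calC$ is the convex hull of their flows. Full definitions are in Section~\ref{sec:background}. We reprove the following result.

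\begin{theorem}[{\cite[Theorem 1.1]{GHY}}]\label{thm:main}
For every framed $\ba$-augmented graph $(\hatG,\hatF)$ of $G$, the polytopes $\triangle_\calC$ with $\calC\in\SatCliques(\hatG,\hatF)$ form a unimodular triangulation of $\calF_G(\ba)$.
\end{theorem}

We deduce it from a statement about finite sets.

\begin{theorem}\label{thm:discrete}
Let $N\ge1$. Every integer $N\ba$-flow on $G$ is the total flow of exactly one multiset of $N$ pairwise coherent route matchings.
\end{theorem}

\subsection{Relation to the earlier proofs}

We know of two earlier proofs of Theorem~\ref{thm:main}. The one in \cite[Section 6]{GHY} first turns a real flow into a weighted grove, and then runs a second procedure to assemble the weighted routes into route matchings. Unimodularity is a separate determinant calculation. It rests on the structure of saturated cliques, which is obtained through multicliques, vineyard shuffles, and grove shuffles. The proof in \cite{Ber26} covers more polytopes. It imports the decomposition of a flow into coherent routes from \cite{DKK} and groups these routes by a lexicographic rule. A further argument shows that, in the setting of \cite{GHY}, the resulting simplices are the cliques.

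Both proofs therefore find the routes first and the route matchings afterwards. Here each unit of flow carries the number of its route matching from the start, and this number breaks ties in the queues. A global conflict is then the same kind of event as a local one (Lemma~\ref{lem:queue}), so the second stage disappears. Existence and uniqueness come from one induction in which every step is forced. Unimodularity follows from the same bijection, so we never need to know what a saturated clique looks like.

Several ingredients are not ours. Pairing incoming with outgoing flow in increasing order is the monotone correspondence of \cite{DKK}; it also underlies the noncrossing trees of \cite{MM} and the groves and permutation flows of \cite{GHY}. The case $N=1$ of Theorem~\ref{thm:discrete} is \cite[Proposition 5.4]{GHY}, and our arrays are the multiclique arrays of \cite[Section 5.3]{GHY} with repeated columns allowed. Decompositions of flows in dilates are also used in \cite{DKK,Ber26}. The passage from unique sorted decompositions to unimodular triangulations is familiar from the work of Sturmfels \cite[Chapters 8, 9, and 14]{Stu}. We prove everything that we use.

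\subsection{Regularity}

Regularity is not addressed in \cite{GHY} beyond the case of \cite{DKK}, and it is explicitly left aside in \cite{Ber26}. The case $N=2$ of Theorem~\ref{thm:discrete} leads to the following complement.

\begin{theorem}\label{thm:regular}
The triangulation of Theorem~\ref{thm:main} is regular.
\end{theorem}

\subsection{Organization of the article}

Section~\ref{sec:background} collects the definitions. In Section~\ref{sec:queues} we introduce queues and prove Theorem~\ref{thm:discrete}, and in Section~\ref{sec:triangulation} we deduce Theorem~\ref{thm:main}. Section~\ref{sec:regular} contains the proof of Theorem~\ref{thm:regular} and is not needed for the preceding sections.

\section{Flow polytopes: framings, route matchings, and cliques}\label{sec:background}

We follow the terminology of \cite{GHY} and write $[N]=\{1,\dots,N\}$. Let $G$ be a directed graph on $\{0,\dots,n\}$ with edge set $E$, multiple edges allowed. We assume that every edge $(u,v)$ has $u<v$ and that $n$ is the only sink. Fix $\ba\in\bbZ^{n+1}$ with sum zero and with $a_v\ge0$ for $v<n$. An \defn{$\ba$-flow} is a vector $f\in\bbR_{\ge0}^E$ such that
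\begin{equation}\label{eq:conservation}
a_v+\sum_{e\in\inedge(v)}f(e)=\sum_{e\in\outedge(v)}f(e)\qquad\text{for every vertex }v,
\end{equation}
where $\inedge(v)$ and $\outedge(v)$ are the sets of edges entering and leaving $v$. The $\ba$-flows form the \defn{flow polytope} $\calF_G(\ba)$. It is defined by integer data, so its vertices are rational.

A \defn{triangulation} of a polytope is a finite set of simplices of the same dimension as the polytope, which cover it and meet pairwise in common (possibly empty) faces. A simplex with integer vertices is \defn{unimodular} if every integer point of its affine hull is an integer affine combination of its vertices. A triangulation is unimodular if all of its simplices are.

\subsection{Framed augmented graphs}

\begin{definition}[Framed augmented graph]
The \defn{$\ba$-augmented graph} $\hatG$ is obtained from $G$ by attaching $a_v$ \defn{inflow half-edges} entering each $v<n$ and one \defn{outflow half-edge} $y$ leaving $n$. Let $X$ be the set of inflow half-edges, and let $v_x$ be the vertex of $x\in X$. A \defn{framing} $\hatF$ gives, at each vertex, a total order on the incoming edges and a total order on the outgoing edges, half-edges included.
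\end{definition}

A \defn{route} is a directed path that begins with some $x\in X$ and ends with $y$. If a route $P$ visits $v$, then $v$ cuts it into a \defn{prefix} $Pv$ and a \defn{suffix} $vP$. Two prefixes ending at $v$ are compared by reading them backward from $v$ and applying the framing to the first edges at which they differ. Two suffixes starting at $v$ are compared in the same way, reading forward. We write $\prec$ for both of these total orders. For routes $P,Q$ that begin with the same $x$, we write $P\prec_xQ$ if $v_xP\prec v_xQ$.

\subsection{Coherence}

\begin{definition}[Route matching]
Two routes $P,Q$ through $v$ have a \defn{conflict} at $v$ if, possibly after exchanging their names, $Pv\prec Qv$ and $vQ\prec vP$. Routes with no conflict at any vertex are \defn{coherent}. A \defn{route matching} is a family $\calP=(P_x)_{x\in X}$ of pairwise coherent routes in which $P_x$ begins with $x$.
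\end{definition}

\begin{definition}[Clique]
Route matchings $\calP$ and $\calQ$ are \defn{locally coherent} if all their routes are pairwise coherent. They are \defn{globally coherent} if there are no $x,x'\in X$ with $P_x\prec_xQ_x$ and $Q_{x'}\prec_{x'}P_{x'}$.\footnote{These two inequalities are printed as weak ones in \cite[Section 5.2]{GHY}. Strict ones are intended, since the cliques displayed there contain route matchings that share routes.} They are \defn{coherent} if both conditions hold. A \defn{clique} is a set of pairwise coherent route matchings. It is \defn{saturated} if it is maximal under inclusion, and $\SatCliques(\hatG,\hatF)$ is the set of saturated cliques.
\end{definition}

Let $\bz(P)\in\{0,1\}^E$ be the indicator vector of the full edges of a route $P$. The \defn{flow} of a route matching is $\bz(\calP)=\sum_x\bz(P_x)$, which is an integer $\ba$-flow. For a clique $\calC$ put $\triangle_\calC=\conv\{\bz(\calP)\mid\calP\in\calC\}$.

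\section{Sorted arrays and queues}\label{sec:queues}

Fix $N\ge1$. We prove Theorem~\ref{thm:discrete} by composing two bijections:
\[
\boxed{\;\begin{array}{c}\text{Multisets of $N$ pairwise}\\ \text{coherent route matchings}\end{array}
\longleftrightarrow
\begin{array}{c}\text{Sorted arrays}\\ \text{of width $N$}\end{array}
\longleftrightarrow
\begin{array}{c}\text{Integer}\\ \text{$N\ba$-flows}\end{array}\;}
\]

\subsection{Sorted arrays}

\begin{definition}[Sorted array]
An \defn{array} of width $N$ is a family of routes $(P_x^i)_{x\in X,\,i\in[N]}$ in which $P_x^i$ begins with $x$. Its \defn{flow} is $\sum_{x,i}\bz(P_x^i)$. The array is \defn{sorted} if its entries are pairwise coherent and $P_x^1\preceq_x\dots\preceq_xP_x^N$ for every $x$.
\end{definition}

Global coherence of two route matchings says that they are comparable in the componentwise order. A multiset of pairwise comparable elements has exactly one weakly increasing listing. Hence taking columns is a flow-preserving bijection from sorted arrays of width $N$ to multisets of $N$ pairwise coherent route matchings.

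\subsection{Queues}

\begin{definition}[Queue]
Given an array, regard each pair $(x,i)\in X\times[N]$ as a \defn{traveler} following the route $P_x^i$. The \defn{queue} at $v$ lists the travelers who visit $v$ in increasing order of their prefixes at $v$, with ties broken by increasing $i$.
\end{definition}

Equal prefixes begin with the same $x$, so this is a total order.

\begin{lemma}\label{lem:queue}
An array is sorted if and only if, at every vertex $v<n$, the edges by which the travelers leave $v$ weakly increase along the queue.
\end{lemma}

\begin{proof}
Say that travelers $p,q$, with routes $P,Q$, form an \defn{inversion} at $v$ if $p$ is earlier than $q$ in the queue at $v$ and $vQ\prec vP$. An inversion with $Pv\prec Qv$ is the same thing as a conflict. An inversion with $Pv=Qv$ has $p=(x,i)$ and $q=(x,j)$ with $i<j$ and $Q\prec_xP$; conversely, any such pair is an inversion at $v_x$. So the array is sorted exactly when it has no inversion.

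If the two travelers of an inversion leave by the same edge, they form an inversion at the head of that edge, because neither comparison changes. Their suffixes differ, so they eventually separate. Thus an inversion exists if and only if, at some vertex, a traveler leaves by a strictly higher edge than a later traveler in the queue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Let $f$ be an integer $N\ba$-flow. By Lemma~\ref{lem:queue}, we must show that there is exactly one way to route the travelers so that each edge $e$ carries $f(e)$ of them and the outgoing edges weakly increase along every queue.

Treat the vertices $v=0,\dots,n-1$ in turn. The moves made at smaller vertices determine who visits $v$ and with which prefix, so they determine the queue at $v$. Its length is
\[
Na_v+\sum_{e\in\inedge(v)}f(e)=\sum_{e\in\outedge(v)}f(e).
\]
There is therefore exactly one way to meet the requirements at $v$: cut the queue into consecutive blocks of sizes $f(e)$, with $e$ running through $\outedge(v)$ in increasing order, and send each block along its edge. After the step $v=n-1$, all travelers have reached $n$ and leave by $y$.
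\end{proof}

\begin{example}[A Pitman--Stanley graph]
Let $G$ have edges $s_0=(0,1)$ and $t_1=(0,2)$ and two parallel edges $s_1,t_2$ from $1$ to $2$. Take $\ba=(1,1,-2)$, with $x_1$ entering $0$ and $x_2$ entering $1$. Choose a framing with $s_0\prec t_1$, $x_2\prec s_0$, and $s_1\prec t_2$. Let $N=3$, and let $f$ take the values $2,1,2,3$ on $s_0,t_1,s_1,t_2$. The two queues are cut as follows:
\[
v=0:\ \underbrace{(x_1,1)\,(x_1,2)}_{s_0}\ \underbrace{(x_1,3)}_{t_1}\,,\qquad
v=1:\ \underbrace{(x_2,1)\,(x_2,2)}_{s_1}\ \underbrace{(x_2,3)\,(x_1,1)\,(x_1,2)}_{t_2}.
\]
The resulting sorted array is
\[
\begin{pmatrix}
x_1s_0t_2y & x_1s_0t_2y & x_1t_1y\\
x_2s_1y & x_2s_1y & x_2t_2y
\end{pmatrix}.
\]
Its columns give the decomposition $f=2\,(1,0,1,1)+(0,1,0,1)$.
\end{example}

\section{From integer flows to the triangulation}\label{sec:triangulation}

Let $K$ be the set of probability vectors $\alpha=(\alpha_\calP)$, indexed by route matchings, whose support is a clique. For a clique $\calC$, let $K_\calC\subseteq K$ be the simplex of those supported within $\calC$. The linear map $\bz(\alpha)=\sum_\calP\alpha_\calP\bz(\calP)$ sends $K$ into $\calF_G(\ba)$ and $K_\calC$ onto $\triangle_\calC$.

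When $N\alpha$ is integral, it is the multiplicity vector of a multiset of $N$ pairwise coherent route matchings. So Theorem~\ref{thm:discrete} says that for every $N\ge1$,
\begin{equation}\label{eq:bijection}
\bz:\{\alpha\in K\mid N\alpha\text{ is integral}\}\longrightarrow\{w\in\calF_G(\ba)\mid Nw\text{ is integral}\}\quad\text{is a bijection.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Covering.} The set $\bz(K)$ is compact. By \eqref{eq:bijection} it contains the rational points of $\calF_G(\ba)$, which are dense. Hence $\bz(K)=\calF_G(\ba)$.

\emph{Intersections.} For cliques $\calC$ and $\calD$, the pairs $(\alpha,\beta)\in K_\calC\times K_\calD$ with $\bz(\alpha)=\bz(\beta)$ form a rational polytope, possibly empty. Applying \eqref{eq:bijection} with $N$ a common denominator shows that $\alpha=\beta$ at each of its vertices, and hence at all of its points. So $\bz$ is injective on $K$. Consequently each $\triangle_\calC$ is a simplex with vertices $\bz(\calP)$ for $\calP\in\calC$, and $\triangle_\calC\cap\triangle_\calD=\triangle_{\calC\cap\calD}$.

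If $\calC$ is saturated, the barycenter of $\triangle_\calC$ therefore lies in no other $\triangle_\calD$. By the covering property, $\triangle_\calC$ contains a neighborhood of this point in $\calF_G(\ba)$, so it has full dimension.

\emph{Unimodularity.} Let $u=\sum_{\calP\in\calC}c_\calP\bz(\calP)$ be an integer point, where the $c_\calP$ are real and sum to $1$. Choose an integer $t\ge0$ such that all $c_\calP+t\ge0$, and set $N=1+t|\calC|$. The numbers $\alpha_\calP=(c_\calP+t)/N$ define a point $\alpha\in K_\calC$, and $N\bz(\alpha)=u+t\sum_{\calP\in\calC}\bz(\calP)$ is integral. By \eqref{eq:bijection} and the injectivity of $\bz$ on $K$, the vector $N\alpha$ is integral. Hence every $c_\calP$ is an integer.
\end{proof}

\begin{remark}
We have not assumed that every edge can carry flow. If some $\ba$-flow is positive on all edges, then $\dim\calF_G(\ba)=|E|-n$, because the system \eqref{eq:conservation} has rank $n$. Theorem~\ref{thm:main} then shows that every saturated clique has $|E|-n+1$ elements.
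\end{remark}

\section{A height function for the triangulation}\label{sec:regular}

A triangulation is \defn{regular} if its simplices are the projections of the lower facets of the polytope obtained by lifting the lattice points to suitable heights. By Theorem~\ref{thm:discrete} with $N=1$, we may index the lattice points by route matchings. As in the unit case (see \cite{DKK,GMPTY}), we look for heights that decrease when a conflict is resolved.

Let $r(Pv)$ be the position of $Pv$ among all prefixes ending at $v$. For $v<n$, let $s_v(P)$ be the position in $\outedge(v)$ of the edge by which $P$ leaves $v$. If $P$ begins with $x$, let $\rho(P)$ be its position in the order $\prec_x$. For a route matching $\calP$, put $\rho(\calP)=\sum_x\rho(P_x)$ and
\[
h_v(\calP)=\sum_{x\,:\,P_x\text{ visits }v}r(P_xv)\,s_v(P_x)\quad(v<n),\qquad
h_n(\calP)=\rho(\calP)^2,\qquad
h=-\sum_{v=0}^n\varepsilon^vh_v.
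\]

\begin{lemma}\label{lem:exchange}
The following holds for all sufficiently small $\varepsilon>0$. If the route matchings $\calP,\calQ$ are not coherent, and $\calP',\calQ'$ are the first and second columns of the sorted array with flow $\bz(\calP)+\bz(\calQ)$, then
$h(\calP')+h(\calQ')<h(\calP)+h(\calQ)$.
\end{lemma}

\begin{proof}
Put $\delta_v=h_v(\calP')+h_v(\calQ')-h_v(\calP)-h_v(\calQ)$. There are finitely many pairs $\calP,\calQ$, so it suffices to show that $(\delta_0,\dots,\delta_n)$ has a nonzero entry and that the first such entry is positive. For $v<n$, let $M_v$ be the multiset of pairs $(r(Pv),s_v(P))$, where $P$ runs with multiplicity over the routes of $\calP$ and $\calQ$ that visit $v$. Define $M'_v$ from $\calP',\calQ'$ in the same way.

Suppose that $M_v\ne M'_v$ for some $v$, and take the least such $v$. Then $\delta_u=0$ for $u<v$. The multisets $M_v$ and $M'_v$ have the same first coordinates, since the prefixes arriving at $v$ are determined by the data at smaller vertices. They have the same second coordinates, since the flows agree. By Lemma~\ref{lem:queue}, $M'_v$ pairs the two coordinates in increasing order. Any other pairing contains $(r,s)$ and $(r',s')$ with $r<r'$ and $s>s'$, and exchanging $s$ with $s'$ raises the sum of products by $(r'-r)(s-s')>0$. So $M'_v$ is the unique maximizer of that sum, and $\delta_v>0$.

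Otherwise $\delta_v=0$ for all $v<n$. A route is determined by its last full edge and the prefix before it, so the two pairs of route matchings use the same multiset of routes. Thus $P'_x$ and $Q'_x$ are the minimum and maximum of $P_x$ and $Q_x$. Moreover $\calP$ and $\calQ$ are locally coherent, so they are not globally coherent. It follows that $\rho(\calP')+\rho(\calQ')=\rho(\calP)+\rho(\calQ)$ and
\[
\rho(\calQ')-\rho(\calP')=\sum_x|\rho(Q_x)-\rho(P_x)|>|\rho(\calQ)-\rho(\calP)|.
\]
The identity $2(A^2+B^2)=(A+B)^2+(A-B)^2$ now gives $\delta_n>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Lift each $\bz(\calP)$ to height $h(\calP)$, with $\varepsilon$ as in Lemma~\ref{lem:exchange}. Consider the route matchings whose lifts lie on a given lower facet. The average of these lifts lies on that facet too. If two of them, $\calP$ and $\calQ$, were not coherent, then replacing them in the average by $\calP'$ and $\calQ'$ would give a point of the lifted polytope strictly below it, which is impossible.

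So every lower facet projects onto some $\triangle_\calC$, and $\calC$ is saturated because the projection has full dimension. These projections cover $\calF_G(\ba)$, so by Theorem~\ref{thm:main} every saturated clique occurs.
\end{proof}

\appendix
\section{Dictionary of symbols}

\noindent
\begin{tabular}{ll}
$X$, $v_x$, $y$ & inflow half-edges, the vertex of $x$, the outflow half-edge\\
$Pv$, $vP$ & prefix and suffix of the route $P$ at $v$\\
$\prec$, $\prec_x$ & orders induced by the framing\\
$\calP,\calQ$; $\calC,\calD$ & route matchings; cliques\\
$(x,i)$, $P_x^i$ & a traveler and its route\\
$\bz$, $\triangle_\calC$ & flow map, simplex of a clique\\
$K$, $K_\calC$ & probability vectors supported on some clique, or within $\calC$\\
$h$ & height function
\end{tabular}

\end{document}
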